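\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\bsA}{{\overline{\mathcal A}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sHom}{{\mathcal H}om}
\title[Kobayashi geodesics and the Schwarz lemma]{Kobayashi geodesics in $\sA_g$ and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

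\begin{document}
\begin{abstract}
M\"oller and Viehweg proved that a curve in $\sA_g$ is a Kobayashi geodesic if and only if its logarithmic tangent map splits, and also if and only if some irreducible factor of its variation of Hodge structures satisfies the Arakelov equality. We give a short proof, for compact and non-compact curves at once. It rests on the Schwarz lemma in one variable and on the curvature of a single vector bundle on the curve.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\varphi_0:Y_0\to\sA_g$ be a non-constant morphism from a smooth complex curve to a fine moduli scheme of polarized abelian varieties, and let $\W$ be the associated complex variation of Hodge structures. The main theorem of M\"oller and Viehweg in \cite{MV10}, restated as Theorem~\ref{main} below, identifies three properties of $\varphi_0$. One is metric: $\varphi_0$ is totally geodesic for the Kobayashi metric. One concerns sheaves: the logarithmic differential of $\varphi_0$ splits. The third is numerical: an irreducible factor of $\W$ attains the Arakelov bound. Shimura curves and the Teichm\"uller curves generated by abelian differentials are the basic examples.

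The proof in \cite{MV10} has four parts. Harder--Narasimhan filtrations and Simpson's correspondence lead from the splitting to the Arakelov equality. The tensor product decomposition of Viehweg and Zuo \cite{VZ04} leads from the Arakelov equality to the other two properties. Abate's normal form for complex geodesics, obtained from theorems of Lempert and Vesentini and followed by a study of its stabilizer, gives a splitting over $Y_0$. Finally, a calculation near the boundary components of the Siegel space extends that splitting over the cusps. M\"oller observed in \cite[Proposition~1.3]{Mo14} that the argument simplifies for curves on Hilbert modular surfaces, where $\W$ is a sum of factors of rank two. For more general moduli spaces, Hu, L\"u and Zuo \cite[Theorem~C]{HLZ26} recently showed that a line subbundle of the direct image of the canonical sheaf which attains the Arakelov bound forces the curve to be a Kobayashi geodesic.

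Our proof needs none of the four parts. Measure the Higgs field $\theta$ with the Hodge and Poincar\'e metrics. The Schwarz lemma gives $\|\theta\|\le1$, with equality exactly for Kobayashi geodesics. We then make two observations.
\begin{itemize}
\item The vectors whose length is preserved by $\theta$, together with their images, span a \emph{flat} subbundle of $\W$. Its definition involves no choices, so it lives on $Y_0$ from the start.
\item The bundle in which an inverse of $\theta$ would lie has semi-negative curvature. The Arakelov equality says that its degree is zero, and a splitting gives a global section of it. Either one forces $\|\theta\|=1$.
\end{itemize}
Besides textbook complex analysis and geometry, we quote three general facts about families of abelian varieties. They are stated in Section~\ref{statement}.

Most of the tools have a history. Lemma~\ref{schwarz} is classical. It amounts to splitting off the constant unitary part of a contractive analytic function \cite[Chapter~V, \S2]{SF70}, and it takes the place of Abate's normal form. The curvature of Hodge bundles is due to Griffiths \cite{Gr70}. Bounding their degrees by curvature and by versions of the Schwarz lemma is an old idea, see \cite{Fa83}, \cite{De87}, \cite{Li96}, and \cite{Yu18} for subbundles. Mok and Ng \cite{MN17} applied the monotonicity of curvature to split tangent sequences of compact submanifolds in locally symmetric spaces. The splitting we construct is the one of \cite[Section~2]{MV10}, written without the tensor product decomposition.

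\section{Three conditions on a curve in $\sA_g$}\label{statement}

We work in the setting of \cite{MV10}. The level structure is chosen so that the Siegel space is the universal covering of $\sA_g$, and $\bsA_g$ is a smooth toroidal compactification whose boundary $S_{\bsA_g}$ has normal crossings. Let $Y$ be the smooth completion of $Y_0$, let $S=Y\setminus Y_0$, and let $\varphi:Y\to\bsA_g$ extend the non-constant morphism $\varphi_0$. The local monodromies of $\W$ are assumed to be unipotent. We abbreviate $\Omega=\Omega^1_Y(\log S)$. Since the Siegel space is a bounded domain, the universal covering of $Y_0$ is the unit disc $\Delta$.

\begin{definition}
The morphism $\varphi_0$ is a \emph{Kobayashi geodesic} if its lift from $\Delta$ to the Siegel space preserves Kobayashi distances.
\end{definition}

The polarization defines a flat hermitian form $h$ on $\W$. For each complex subvariation $\V\subset\W$, the Hodge decomposition $\V_y=V^{1,0}_y\oplus V^{0,1}_y$ is $h$-orthogonal. The \emph{Hodge metric} $\langle\ ,\ \rangle$ is $h$ on the first summand and $-h$ on the second. The $h$-orthogonal complement of $\V$ is a complementary subvariation, so $\V$ is a direct factor of $\W$.

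Consider a vector bundle on $Y$ with a hermitian metric over $Y_0$. We say that the metric has \emph{logarithmic growth} if, near each point of $S$, it lies between $|\log|q||^{-N}$ and $|\log|q||^{N}$ times a smooth metric. Here $q$ is a local parameter and $N$ is a constant. This property passes to subbundles, quotient bundles, duals and tensor products. It holds for the Poincar\'e metric on $\Omega$, since the length of $dq/q$ is comparable to $|\log|q||$.

The facts we quote are the following.
\begin{enumerate}
\item[(A)] (Deligne \cite[Proposition~1.13]{De87}.) Each subvariation of $\W$ is a direct sum of subvariations whose local systems are irreducible.
\item[(B)] (Schmid \cite[\S4 and \S6]{Sc73}.) The bundle $V^{1,0}$ extends to a subbundle $E^{1,0}$ of the Deligne extension $\sV$ of $\V$, and the Hodge metric on $\sV$ has logarithmic growth.
\end{enumerate}
Put $E^{0,1}=\sV/E^{1,0}$. Over $Y_0$ we identify its fibres with $V^{0,1}_y$. The connection induces the \emph{Higgs field}
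$$
\theta:E^{1,0}\longrightarrow E^{0,1}\otimes\Omega .
$$
These constructions respect direct sums. We add an index $\V$ or $\W$ where necessary.
\begin{enumerate}
\item[(C)] (The logarithmic Kodaira--Spencer isomorphism, \cite[\S3]{Mu77} and \cite[Chapters~IV and~VI]{FC90}.) Identify $E_\W^{0,1}$ with the dual of $E_\W^{1,0}$ by the polarization. Then
$$
\varphi^*T_{\bsA_g}(-\log S_{\bsA_g})=S^2E_\W^{0,1}\subset\sHom(E_\W^{1,0},E_\W^{0,1}),
$$
and the differential of $\varphi$ sends a local section $\xi$ of $\Omega^{-1}$ to $\theta_\W(\xi)$.
\end{enumerate}

If $\V$ is not unitary, then $h$ is indefinite on $\V$, so $E^{1,0}$ and $E^{0,1}$ are both non-zero. With $\mu=\deg/\rk$, the \emph{Arakelov equality} for $\V$ reads
$$
\mu(E^{1,0})-\mu(E^{0,1})=\deg\Omega .
$$

\begin{theorem}[M\"oller--Viehweg]\label{main}
In this setting the following are equivalent.
\begin{enumerate}
\item[a.] The morphism $\varphi_0$ is a Kobayashi geodesic.
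\item[b.] The pullback of forms $\varphi^*\Omega^1_{\bsA_g}(\log S_{\bsA_g})\to\Omega^1_Y(\log S)$ has a right inverse.
\item[c.] The Arakelov equality holds for some irreducible, non-unitary subvariation $\V\subset\W$.
\end{enumerate}
\end{theorem}

The proof shows slightly more.

\begin{addendum}\label{add}
The three conditions hold as soon as there is any non-zero morphism $\Omega^1_Y(\log S)\to\varphi^*\Omega^1_{\bsA_g}(\log S_{\bsA_g})$.
\end{addendum}

The two observations from the introduction are proved in Sections~\ref{geodesics} and~\ref{slopes}. In Section~\ref{splitting} we read off the implications a) $\Rightarrow$ c) $\Rightarrow$ b) $\Rightarrow$ a).

\section{Geodesics and the Schwarz lemma}\label{geodesics}

Normalize the Poincar\'e metric so that $(1-|\tau|^2)\partial_\tau$ has length one on $\Delta$. Let $\V\subset\W$ be a subvariation. Evaluating its Higgs field on a unit tangent vector at $y\in Y_0$ gives a linear map
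$$
\theta_y:V^{1,0}_y\longrightarrow V^{0,1}_y,
$$
well defined up to a scalar of modulus one. We write $\|\ \|$ for the operator norm and ${}^*$ for the adjoint, both taken with respect to the Hodge metric.

Fix $y$ and a universal covering $\Delta\to Y_0$ sending $0$ to $y$. Parallel transport identifies all fibres of $\V$ over $\Delta$ with $\V_y$. The subspace $V^{1,0}_\tau$ is $h$-positive, hence it is the graph of a linear map $Z(\tau):V^{1,0}_y\to V^{0,1}_y$ with $\|Z(\tau)\|<1$. Taking the $h$-orthogonal complement, we get
\begin{equation}\label{graph}
V^{1,0}_\tau=\{v+Z(\tau)v;\ v\in V^{1,0}_y\},\qquad
V^{0,1}_\tau=\{Z(\tau)^*w+w;\ w\in V^{0,1}_y\}.
\end{equation}
The map $Z$ is holomorphic and $Z(0)=0$. Differentiating the section $v+Z(\tau)v$ shows that $Z'(0)=\theta_y$.

\begin{lemma}\label{schwarz}
One has $\|\theta_y\|\le1$. If $v$ and $w=\theta_yv$ are both unit vectors, then
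$$
Z(\tau)v=\tau w\quad\text{and}\quad Z(\tau)^*w=\bar\tau v\qquad\text{for all }\tau\in\Delta .
$$
\end{lemma}

\begin{proof}
For arbitrary unit vectors $v\in V_y^{1,0}$ and $w\in V_y^{0,1}$, the function $f(\tau)=\langle Z(\tau)v,w\rangle$ maps $\Delta$ to itself and fixes $0$. The Schwarz lemma gives $\|Z(\tau)\|\le|\tau|$ and $\|\theta_y\|\le1$.

If $w=\theta_yv$, then $f'(0)=1$, so $f(\tau)=\tau$. Thus $Z(\tau)v$ has length at most $|\tau|$ and its component along $w$ is $\tau w$. Hence it equals $\tau w$. The same argument applies to $Z(\tau)^*w$, whose component along $v$ is $\bar\tau v$.
\end{proof}

\begin{lemma}\label{metric}
Let $\V=\W$ and let $y\in Y_0$ be any point. Then $\varphi_0$ is a Kobayashi geodesic if and only if $\|\theta_y\|=1$.
\end{lemma}

\begin{proof}
In its bounded realization centered at $y$, the Siegel space is the set $\sD$ of symmetric maps $B:V^{1,0}_y\to V^{0,1}_y$ with $\|B\|<1$, and $Z:\Delta\to\sD$ is the lift of $\varphi_0$. Recall that holomorphic maps do not increase the Kobayashi distance $d$.

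If $\|\theta_y\|=1$, choose unit vectors $v$ and $w=\theta_yv$. By Lemma~\ref{schwarz}, $B\mapsto\langle Bv,w\rangle$ is a holomorphic left inverse $\sD\to\Delta$ of $Z$. So $Z$ preserves distances.

If $\|\theta_y\|<1$, then for small $\tau\neq0$ the number $r=\|Z(\tau)\|$ satisfies $0<r<|\tau|$. The disc $t\mapsto tZ(\tau)/r$ in $\sD$ shows that
$d_\sD(0,Z(\tau))\le d_\Delta(0,r)<d_\Delta(0,\tau)$.
\end{proof}

We call a non-zero subvariation \emph{extremal} if $\theta_y$ is a bijective isometry for all $y\in Y_0$. For any $\V$, consider
$$
K^{1,0}_y=\{v\in V^{1,0}_y;\ |\theta_yv|=|v|\},\qquad K_y=K^{1,0}_y\oplus\theta_y(K^{1,0}_y)\subset\V_y .
$$
These are linear subspaces, because $K^{1,0}_y$ is the kernel of the positive semi-definite operator $1-\theta_y^*\theta_y$.

\begin{proposition}\label{flat}
The $K_y$ are the fibres of a subvariation $\K\subset\V$. If $\|\theta_y\|=1$ for one $y$, then $\K$ is non-zero and extremal.
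\end{proposition}

\begin{proof}
We work on $\Delta$ as above. Let $v\in K^{1,0}_y$ be a unit vector and $w=\theta_yv$. By \eqref{graph} and Lemma~\ref{schwarz},
$$
a(\tau)=v+\tau w\in V^{1,0}_\tau\quad\text{and}\quad b(\tau)=\bar\tau v+w\in V^{0,1}_\tau .
$$
These two vectors have the same Hodge norm, as $h(a,a)=-h(b,b)=1-|\tau|^2$. The derivative of $a$ along the unit tangent vector is
$$
(1-|\tau|^2)\,\partial_\tau a=(1-|\tau|^2)\,w=b-\bar\tau a ,
$$
which means that $\theta_\tau a=b$. So $K_\tau$ contains $a(\tau)$ and $b(\tau)$, and therefore $v$ and $w$.

Hence parallel transport along any path from $y$ to a point $y'$ maps $K_y$ into $K_{y'}$. Since $y$ was arbitrary, the reversed path shows that it maps onto $K_{y'}$. The $K_y$ thus form a local subsystem. By construction it is compatible with the Hodge decomposition, and it is extremal unless it is zero.
\end{proof}

\section{Curvature and slopes}\label{slopes}

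The behaviour of the metrics at $S$ enters only through the following well-known lemma.

\begin{lemma}\label{degree}
Let $\sL$ be a line bundle on $Y$ with a metric of logarithmic growth whose curvature on $Y_0$ is semi-negative. Then $\deg\sL\le0$, with equality if and only if the curvature vanishes on $Y_0$.
\end{lemma}

\begin{proof}
Let $e$ generate $\sL$ near a point of $S$. The function $u=\log|e|$ is subharmonic on a punctured disc, and $u/\log|q|\to0$ as $q\to0$. The maximum principle for $u+\varepsilon\log|q|$, with $\varepsilon\downarrow0$, shows that $u$ is bounded above near $0$. So $u$ extends subharmonically. Its Laplacian has no mass at $0$, since the Lelong number $\lim u/\log|q|$ is zero. Hence the curvature current of $\sL$ has no mass on $S$, and $\deg\sL$ is the integral of the Chern form over $Y_0$.
\end{proof}

Let $\V\subset\W$ be a subvariation with $E^{1,0}\neq0$ and $E^{0,1}\neq0$, and put
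$$
\sH=\sHom(E^{0,1},E^{1,0})\otimes\Omega^{-1}.
$$

\begin{proposition}\label{curv}\
\begin{enumerate}
\item[i.] $\V$ satisfies the Arakelov equality if and only if it is extremal. In this case $\theta$ is an isomorphism on all of $Y$.
\item[ii.] If $H^0(Y,\sH)\neq0$, then $\|\theta_y\|=1$ for all $y\in Y_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hodge and Poincar\'e metrics induce a metric on $\sH$, which has logarithmic growth by (B). We compute its curvature at $y$. Over $\Delta$, trivialize $E^{1,0}$ by the sections $v+Z(\tau)v$, and $E^{0,1}$ by the classes of the constant sections $w\in V^{0,1}_y$. In these frames the Hodge metrics are given by
$$
1-Z^*Z\qquad\text{and}\qquad(1-ZZ^*)^{-1}.
$$
For the second formula, note that $Z^*w+w\in V^{0,1}_\tau$ has squared norm $\langle(1-ZZ^*)w,w\rangle$ and is congruent to $(1-ZZ^*)w$ modulo $V^{1,0}_\tau$.

Let $s:V^{0,1}_y\to V^{1,0}_y$ be linear. Since $Z(\tau)=\tau\theta_y+O(|\tau|^2)$, the constant section $s\otimes\partial_\tau$ of $\sH$ has squared norm
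$$
\frac{\tr\big(s^*(1-Z^*Z)\,s\,(1-ZZ^*)\big)}{(1-|\tau|^2)^2}=|s|^2-R_y(s)\,|\tau|^2+O(|\tau|^3),
$$
where $|s|^2=\tr(s^*s)$ and
\begin{equation}\label{R}
R_y(s)=|\theta_y\,s|^2+|s\,\theta_y|^2-2|s|^2 .
\end{equation}
There are no terms of order one, so $R_y$ is the curvature of $\sH$ at $y$, regarded as a hermitian form on the fibre. As $\|\theta_y\|\le1$, we have $R_y(s)\le0$, and
\begin{equation}\label{null}
R_y(s)=0\quad\Longleftrightarrow\quad|\theta_y\,s|=|s\,\theta_y|=|s|.
\end{equation}

i) The Arakelov equality says that $\deg\sH=0$. The curvature of $\det\sH$ is the trace of the semi-negative form $R_y$. By Lemma~\ref{degree}, the equality therefore holds if and only if $R_y=0$ for all $y$. By \eqref{null} this is true for extremal $\V$. Conversely, if $R_y=0$, then \eqref{null} for maps $s$ of rank one shows that both $\theta_y$ and $\theta_y^*$ preserve lengths. So $\theta_y$ is a bijective isometry.

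In this case $E^{1,0}$ and $E^{0,1}\otimes\Omega$ have the same rank and the same degree. Thus $\det\theta$ is a non-zero map between line bundles of equal degree on $Y$, and it has no zeros.

ii) A non-zero section of $\sH$ lies in a line subbundle $\sL$ with $\deg\sL\ge0$. Curvature decreases in subbundles, so the curvature of $\sL$ at $y$ is at most $R_y(s)\le0$, where $s$ is a unit vector in $\sL_y$. Lemma~\ref{degree} forces $R_y(s)=0$. By \eqref{null} we get $|\theta_ys|=|s|$, hence $\|\theta_y\|=1$.
\end{proof}

\section{The splitting and the proof of the theorem}\label{splitting}

\begin{proof}[Proof of ``a) $\Longrightarrow$ c)'']
By Lemma~\ref{metric} and Proposition~\ref{flat}, $\W$ contains an extremal subvariation $\K$. Use (A) to choose an irreducible direct factor $\V$ of $\K$. The Higgs field respects direct sums, so $\V$ is extremal as well. In particular $h$ is indefinite on $\V$. By Schur's lemma every flat hermitian form on $\V$ is a multiple of $h$, so $\V$ is not unitary. It satisfies the Arakelov equality by Proposition~\ref{curv}, i).
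\end{proof}

\begin{proof}[Proof of ``c) $\Longrightarrow$ b)'']
By Proposition~\ref{curv}, i), the Higgs field of $\V$ has an inverse
$$
\theta_\V^{-1}:E_\V^{0,1}\longrightarrow E_\V^{1,0}\otimes\Omega^{-1}
$$
on $Y$. For a local homomorphism $B:E_\W^{1,0}\to E_\W^{0,1}$, let $B_\V:E_\V^{1,0}\to E_\V^{0,1}$ be its block with respect to $\W=\V\oplus\V^\perp$. Using (C), define
$$
\varphi^*T_{\bsA_g}(-\log S_{\bsA_g})\longrightarrow\Omega^{-1},\qquad
B\longmapsto\frac{\tr(\theta_\V^{-1}\circ B_\V)}{\rk\,E_\V^{1,0}} .
$$
This map sends $\theta_\W(\xi)$ to $\xi$. It is thus a left inverse of the differential of $\varphi$, and its dual is the required right inverse.
\end{proof}

\begin{proof}[Proof of ``b) $\Longrightarrow$ a)'' and of Addendum~\ref{add}]
By (C) and the duality between $E_\W^{1,0}$ and $E_\W^{0,1}$,
$$
\varphi^*\Omega^1_{\bsA_g}(\log S_{\bsA_g})=S^2E_\W^{1,0}\subset\sHom(E_\W^{0,1},E_\W^{1,0}).
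$$
A non-zero morphism from $\Omega$ to this sheaf, such as a right inverse as in b), is therefore a non-zero section of the bundle $\sH$ attached to $\W$. By Proposition~\ref{curv}, ii) and Lemma~\ref{metric}, $\varphi_0$ is a Kobayashi geodesic.
\end{proof}

\section{Comments}\label{comments}

\noindent{\bf i)} Theorem~\ref{main} is unchanged if geodesics are defined by the infinitesimal Kobayashi metric. The left inverse in Lemma~\ref{metric} works for that metric too. In the other direction, if $0<\|\theta_y\|<1$, the disc $t\mapsto t\theta_y/\|\theta_y\|$ shows that $Z'(0)$ has length less than one, and for $\theta_y=0$ this is obvious.

\medskip
\noindent{\bf ii)} The individual planes $\C v+\C w$ in the proof of Proposition~\ref{flat} need not descend to $Y_0$. On Mumford's Shimura curves in $\sA_4$, for example, $\W$ is extremal and irreducible of rank eight (see \cite{VZ04}), so no such plane is invariant under monodromy. This is why we work with their sum $\K$.

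\medskip
\noindent{\bf iii)} If one grants the stability of the Higgs bundle of an irreducible variation \cite{Si90}, then ``b) $\Rightarrow$ c)'' also has a short algebraic proof. A splitting gives a map $s:E_\W^{0,1}\otimes\Omega\to E_\W^{1,0}$ with $\tr(s\,\theta_\W)=1$. Decompose $\W$ as in (A). For some irreducible factor $\V$, the diagonal block $s_\V$ satisfies $s_\V\theta_\V\neq0$. The pair $(s_\V\theta_\V,\ \theta_\V s_\V)$ defines an endomorphism of $E_\V^{1,0}\oplus E_\V^{0,1}$ commuting with $\theta_\V$. By stability it is a non-zero scalar. So $\theta_\V$ is an isomorphism, and comparing slopes gives the Arakelov equality.

\end{document}
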